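\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\lr}{\leftrightarrow}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Percolation with arbitrary invariant reinforcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bernoulli bond percolation on a $2$-connected quasi-transitive graph, such as $\ZZ^d$ or $G\times\ZZ$, in which the edges of a random region $R$ have parameter $q>p_c$ and the other edges have parameter $p$. The law of $R$ is invariant, but no independence, mixing or positive association is assumed. We prove that percolation occurs at $p=p_c$ whenever the distance to $R$ has finite mean. On unimodular graphs of exponential growth no moment condition is needed, and every non-empty invariant region strictly lowers the critical point. On graphs of polynomial growth there are invariant regions that leave the critical point unchanged and make the transition discontinuous. The main tool is an entropy estimate, which also gives an optimal logarithmic moment condition for arbitrarily dependent random perturbations of critical percolation.
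\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} 60K35, 60K37.

\noindent\textbf{\textit{Keywords---}} Inhomogeneous percolation, random reinforcements, strict inequalities.

\section{Introduction}

In Bernoulli percolation each edge of an infinite graph is open with probability $p$, and an infinite open cluster appears when $p$ exceeds a critical value $p_c$. A basic question about inhomogeneous media is which improvements of the medium are felt at large scales. If the parameter is raised on a region $R$, how large and how regular must $R$ be to make a critical, or slightly subcritical, medium percolate?

Throughout, $\Gamma=(V,\cE)$ is an infinite, connected, locally finite graph with $p_c=p_c(\Gamma)<1$. It is \emph{quasi-transitive}: its automorphism group has finitely many orbits on $V$. We write $\Delta$ for its maximal degree, $d$ for its distance, and $B(x,r)$ and $S(x,r)$ for its balls and spheres. The graph is \emph{$2$-connected} if it stays connected after the removal of any one vertex. The main examples are the products $G\times\ZZ$ with $G$ infinite, connected and quasi-transitive, among them the lattices $\ZZ^d$, $d\ge2$.

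Given $\bp=(p_e)_{e\in\cE}$, let $\PP_\bp$ be the measure under which the edges are independent and $e$ is open with probability $p_e$. Let $C_x$ be the vertex set of the cluster of $x$, and let $\theta_x(\bp)=\PP_\bp(|C_x|=\infty)$. When $p_e=q$ on $R\subset\cE$ and $p_e=p$ elsewhere we write $\theta^R_x(p,q)$. If all parameters are positive, the vanishing of $\theta_x$ does not depend on $x$, and we drop the subscript. The critical point of the reinforced medium is
\[
p_c(R,q)=\sup\{p\in(0,1]\,;\ \theta^R(p,q)=0\},\qquad \sup\emptyset=0.
\]

We use two facts about the homogeneous model. The first is sharpness, proved for quasi-transitive graphs by Antunovi\'c and Veseli\'c \cite{AV}: for $p<p_c$ there is $c(p)>0$ such that
\begin{equation}\label{eq:sharp}
\chi(p):=\max_x\EE_p|C_x|<\infty
\qquad\text{and}\qquad
\PP_p(x\lr S(x,r))\le \exp(-c(p)r).
\end{equation}
The second, which goes back to Aizenman and Newman \cite{AN}, is that
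\begin{equation}\label{eq:diverge}
\chi(p)\to\infty\quad\text{as }p\uparrow p_c .
\end{equation}
Indeed, the BK inequality gives $\chi(p+\varepsilon(1-p))\le\chi(p)\sum_{j\ge0}(\varepsilon\Delta\chi(p))^j$, so if $\chi$ were bounded below $p_c$ it would be finite slightly above $p_c$.

Regions close to a single line are too small to move the critical point. This was shown in 1994 by Madras, Schinazi and Schonmann \cite{MSS} in the language of the contact process, and Zhang \cite{Zhang} proved that a reinforced line in $\ZZ^2$ does not percolate even at $p=p_c$. Szab\'o and Valesin \cite{SV} studied cylinders in $G\times\ZZ$. Nascimento, Sanchis and Ungaretti \cite{NSU}, whose paper is our starting point, gave the line a random unbounded thickness. They found moment conditions, tied to the growth of $G$, under which there is no percolation for any $p<p_c$ and $q<1$.

In the other direction, the enhancement method of Aizenman and Grimmett \cite{AG} (see also \cite{BBR}) lowers the critical point when every edge is within bounded distance of $R$. Random regions typically have unbounded holes, and the method does not apply to them. Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS} overcame this for independently chosen columns of $\ZZ^2$, using planar near-critical theory, and Castro, Sanchis and Silva \cite{CSS} treated slabs. In 2026, Borel, S\'a, Sanchis and Silva \cite{BSSS} reinforced the product of two renewal sets in planar site percolation. They proved percolation at $p=p_c$ when the spacings have sufficiently high moments, and showed that the critical point need not move. Leproult and Vares \cite{LV} proved percolation for the critical oriented planar model with independently reinforced lines. These proofs use planar tools and an independence structure in the environment.

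Our aim is to dispense with both. We show that any invariant region whose distance from a fixed edge has finite mean makes the critical medium percolate, in every dimension and on every $2$-connected quasi-transitive graph. Whether the critical point must also move depends on the growth of the graph. On unimodular graphs of exponential growth it moves for \emph{every} non-empty invariant region, while on graphs of polynomial growth it need not. The unperturbed critical medium does not percolate, according to recent work (see \cite{KN,BR,Go} for $\ZZ^d$ and the preprint \cite{OAI} for quasi-transitive graphs), but we do not use this.

The difficulty in a random environment is that pivotal edges may concentrate in the holes of $R$. We avoid it by growing a large cluster in a way that ignores $R$: we explore a size-biased subcritical cluster of the homogeneous model. This exploration sees a typical environment, and we bound the entropy that the reinforced model must spend to imitate it. Relative entropy along explorations was used by Dewan and Muirhead \cite{DM} and by Hutchcroft \cite{H22}, and Vanneuville \cite{Va} compared conditioned explorations with changes of the parameter. The new ingredient is Lemma~\ref{lem:budget}, which shows that the steps with drift larger than $1/K$ carry total entropy $O(\log K)$.

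\section{Definition of the models and statement of the results}

In both models below the environment has law $\nu$, with expectation $E$. Given the environment, the edges are independent.

\subsection{The Field Model}

Let $\delta=(\delta_e)_{e\in\cE}$ be random variables in $[0,1-p_c]$ with an arbitrary joint law, and open $e$ with probability $p_c+\delta_e$. We say that a random variable $W$ with values in $[1,\infty]$ \emph{controls} $\delta$ if
\[
\nu(1/\delta_e>y)\le\nu(W>y)\qquad\text{for all } e\in\cE \text{ and } y>0,
\]
where $1/0=\infty$. If the $\delta_e$ are identically distributed, one may take $W=1/\delta_e$.

\begin{teo}\label{teo:field}
There is $C=C(\Gamma)$ such that, if $W$ controls $\delta$, then for every $x\in V$
\[
E\bigl[-\log\theta_x(p_c+\delta)\bigr]\le C\,E\log(1+W).
\]
In particular, if $E\log W<\infty$, then $\theta(p_c+\delta)>0$ almost surely.
\end{teo}

\begin{remark}
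As a condition on the marginals, this is optimal. Take any law on $(0,1/2]$ with $E\log(1/\delta)=\infty$. Split the edges of $\ZZ^2$ into the annuli between the boxes of radii $3^k$ and $3^{k+1}$, and give all edges of the $k$-th annulus the same value $\delta^{(k)}$, where the $\delta^{(k)}$ are independent samples of that law. By the Borel--Cantelli lemma, $\delta^{(k)}\le10^{-k}$ for infinitely many $k$. Such an annulus has $O(9^k)$ edges, so its configuration is within total variation distance $o(1)$ of critical percolation. By the Russo--Seymour--Welsh theorem it contains a dual circuit around the origin with probability bounded below. The annuli are independent, so there is no percolation.
\end{remark}

\subsection{The Region Model}

Let $\cA$ be a group of automorphisms of $\Gamma$ with finitely many orbits. An \emph{invariant region} is an almost surely non-empty random set $R\subset\cE$ whose law is $\cA$-invariant. Two edges are adjacent if they share a vertex, and $\dist(e,R)$ is the resulting distance from $e$ to $R$.

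\begin{teo}\label{teo:mean}
Let $\Gamma$ be $2$-connected and let $R$ be an invariant region such that $E\dist(e,R)<\infty$ for one, hence every, edge $e$. Then, for every $q>p_c$,
\[
\theta^R(p_c,q)>0\qquad\nu\text{-almost surely}.
\]
\end{teo}

\begin{remark}
On $G\times\ZZ$ the theorem applies to any invariant family of vertical lines whose distance from a fixed vertex has finite mean. On $\ZZ^d$ it also applies to the edges touching a product of $d$ independent stationary renewal sets whose spacings have finite variance. The latter is a bond analogue, in every dimension, of the result of \cite{BSSS} at criticality.
\end{remark}

The graph has \emph{exponential growth} if $\liminf_r r^{-1}\log|B(x,r)|>0$. We call $\cA$ \emph{unimodular} if it satisfies the mass-transport principle \cite[Chapter 8]{LP}: there are orbit representatives $o_i$ and weights $\mu_i>0$ such that
\begin{equation}\label{eq:mtp}
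\sum_i\mu_i\sum_yF(o_i,y)=\sum_i\mu_i\sum_yF(y,o_i)
\end{equation}
for every $F\ge0$ that is invariant under the diagonal action of $\cA$. For example, every finitely generated group acting on its Cayley graph is unimodular.

\begin{teo}\label{teo:exp}
Let $\Gamma$ be $2$-connected and of exponential growth, and let $\cA$ be unimodular. Then, for every invariant region $R$ and every $q>p_c$,
\[
p_c(R,q)<p_c\qquad\nu\text{-almost surely}.
\]
\end{teo}

Thus, on these graphs, invariance can replace the bounded holes required by Aizenman and Grimmett. The theorem includes amenable examples, such as $G\times\ZZ$ with $G$ a lamplighter graph. Its conclusion fails on every graph of polynomial growth.

\begin{teo}\label{teo:poly}
Let $\Gamma$ have polynomial growth. There is a region $R$, invariant under all automorphisms, such that $\dist(e,R)$ has moments of all orders and, almost surely, $\theta^R(p,1)=0$ for all $p<p_c$. Consequently, if $\Gamma$ is $2$-connected and $q>p_c$, then almost surely
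\[
p_c(R,q)=p_c\qquad\text{and}\qquad\theta^R(p_c,q)>0 .
\]
\end{teo}

\section{The Field Model: Proof of Theorem \ref{teo:field}}

We prove a finite version of the theorem, which is informative even when $\delta$ vanishes on some edges.

\begin{prop}\label{prop:entropy}
There is $C_0=C_0(\Gamma)$, and for each integer $N\ge2$ there is $p_N\in[p_c/2,p_c)$, such that whenever $W$ controls $\delta$,
\[
E\bigl[-\log\PP_{p_N+\delta}(|C_x|\ge N)\bigr]\le C_0\,E\log\bigl(1+(W\wedge N)\bigr)\qquad\text{for all }x\in V.
\]
\end{prop}

Theorem \ref{teo:field} follows on replacing $p_N$ by the larger value $p_c$ and letting $N\to\infty$.

By \eqref{eq:sharp} and \eqref{eq:diverge}, we can choose $p=p_N\in[p_c/2,p_c)$ with $2N\le\chi:=\chi(p)<\infty$. Let $o$ be a vertex with $\EE_p|C_o|=\chi$. Fix an enumeration of $\cE$ and explore the cluster of $o$ as follows. Start with $U=\{o\}$. At each step, examine the first unexamined edge with exactly one endpoint in $U$, and add its other endpoint to $U$ if the edge is open. Stop when $|U|=N$ or when no such edge remains.

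A \emph{history} $\sigma$ is a possible sequence of answers, with $1$ for open and $0$ for closed. There are finitely many histories. Let $\Sigma$ be the set of non-terminal ones, and let $e(\sigma)$ be the edge examined after $\sigma\in\Sigma$. Write $P(\sigma)$ for the probability under $\PP_p$ that the exploration begins with $\sigma$, and set
\[
Y(\sigma)=\frac{\EE_p\bigl[\,|C_o|\bigm|\sigma\bigr]}{\chi},\qquad D(\sigma)=Y(\sigma1)-Y(\sigma0).
\]
Then $Y>0$, $Y(\emptyset)=1$ and $Y(\sigma)=pY(\sigma1)+(1-p)Y(\sigma0)$. Moreover,
\begin{equation}\label{eq:jumps}
Y(\sigma)\le N\qquad\text{and}\qquad 0\le D(\sigma)\le1 .
\end{equation}
To see this, note that given a history, $C_o$ is the union of the clusters of the vertices of $U$ in the graph with the examined edges deleted. Each of these clusters has mean size at most $\chi$. The histories $\sigma1$ and $\sigma0$ have the same examined edges, and their sets $U$ differ by one vertex.

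The weights $Q(\sigma)=Y(\sigma)P(\sigma)$ define a new law for the exploration, that of the size-biased cluster. Under $Q$, the answer after $\sigma$ is $1$ with probability
\begin{equation}\label{eq:drift}
\frac{pY(\sigma1)}{Y(\sigma)}=p+b(\sigma),\qquad\text{where}\quad b(\sigma)=\frac{p(1-p)D(\sigma)}{Y(\sigma)}\le\frac1{Y(\sigma)} .
\end{equation}
Let $\kl(u\|v)$ be the relative entropy of Bernoulli$(u)$ with respect to Bernoulli$(v)$, and put $H(\sigma)=\kl(p+b(\sigma)\|p)$.

\begin{lema}\label{lem:budget}
For every $K\in[1,\infty)$,
\[
\sum_{\sigma\in\Sigma}Q(\sigma)H(\sigma)\I\{Y(\sigma)\le K\}\le 8p^{-3}\log(1+K).
\]
\end{lema}

\begin{proof}
The standard bound $\kl(u\|v)\le(u-v)^2/(v(1-v))$ gives
\begin{equation}\label{eq:chisq}
Q(\sigma)H(\sigma)\le P(\sigma)\,\frac{p(1-p)D(\sigma)^2}{Y(\sigma)} .
\end{equation}
For $y>0$ let
\[
\psi(y)=y\log\frac{y}{y+K},\qquad\text{so that}\qquad\psi''(y)=\frac{K^2}{y(y+K)^2}.
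\]
Thus $\psi$ is negative and convex, and $\psi''$ is decreasing. The quantities
\[
J(\sigma)=p\,\psi(Y(\sigma1))+(1-p)\,\psi(Y(\sigma0))-\psi(Y(\sigma))
\]
are non-negative, and they telescope:
\begin{equation}\label{eq:telescope}
\sum_{\sigma\in\Sigma}P(\sigma)J(\sigma)=\sum_{\sigma\text{ terminal}}P(\sigma)\psi(Y(\sigma))-\psi(1)\le\log(1+K).
\end{equation}
Suppose that $y=Y(\sigma)\le K$. Both $Y(\sigma0)$ and $Y(\sigma1)$ lie in $(0,y/p]$, and on this interval $\psi''\ge\psi''(y/p)\ge p^3/(4y)$. By Taylor's formula,
\[
J(\sigma)\ge\frac{p^3}{8}\cdot\frac{p(1-p)D(\sigma)^2}{Y(\sigma)} .
\]
Together with \eqref{eq:chisq} and \eqref{eq:telescope}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $A$ be the event that the exploration ends with $|U|=N$. A terminal history outside $A$ has revealed the whole cluster, so it has $Y\le N/\chi\le1/2$. Hence $Q(A)\ge1/2$.

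Given $\delta$, let $Q^\delta$ be the law of the exploration in which the answer after $\sigma$ is $1$ with probability $p+\min\{b(\sigma),\delta_{e(\sigma)}\}$. It can be generated from independent uniform variables on the edges, since no edge is examined twice. Every edge answered $1$ is then open in the configuration with parameters $p+\delta$ built from the same variables. Therefore
\begin{equation}\label{eq:thin}
Q^\delta(A)\le\PP_{p+\delta}(|C_o|\ge N).
\end{equation}
The transition probabilities of $Q$ and $Q^\delta$ after $\sigma$ agree unless $b(\sigma)>\delta_{e(\sigma)}$. In that case $1/\delta_{e(\sigma)}>Y(\sigma)$ by \eqref{eq:drift}, and their relative entropy is at most $H(\sigma)$. By the chain rule for relative entropy,
\[
\mathrm{KL}(Q\|Q^\delta)\le\sum_{\sigma\in\Sigma}Q(\sigma)H(\sigma)\I\{1/\delta_{e(\sigma)}>Y(\sigma)\}.
\]
In each term only the indicator depends on the environment, and it involves a single deterministic edge. This is why the joint law of $\delta$ plays no role. Taking expectations, and using $Y\le N$ and Lemma \ref{lem:budget} with $K=W\wedge N$, we get
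\begin{equation}\label{eq:KL}
\begin{split}
E\,\mathrm{KL}(Q\|Q^\delta)&\le E\sum_{\sigma\in\Sigma}Q(\sigma)H(\sigma)\I\{Y(\sigma)\le W\wedge N\}\\
&\le8p^{-3}E\log\bigl(1+(W\wedge N)\bigr).
\end{split}
\end{equation}
On the other hand, the data processing inequality gives
\[
\mathrm{KL}(Q\|Q^\delta)\ge\kl\bigl(Q(A)\|Q^\delta(A)\bigr)\ge-\tfrac12\log Q^\delta(A)-\log2 .
\]
With \eqref{eq:thin} and \eqref{eq:KL}, this yields
\[
E\bigl[-\log\PP_{p+\delta}(|C_o|\ge N)\bigr]\le2\log2+16p^{-3}E\log\bigl(1+(W\wedge N)\bigr).
\]
Any vertex in the orbit of $o$ could have been used in place of $o$, and every $x$ is within distance $r_0=r_0(\Gamma)$ of that orbit. By the Harris inequality, the same bound holds for $x$ after adding $r_0\log(1/p)$. Since $p\ge p_c/2$ and $W\ge1$, the proposition follows.
\end{proof}

\section{The Region Model: Proof of Theorem \ref{teo:mean}}

We show that a reinforcement on $R$ is at least as effective as a reinforcement of all edges that decays exponentially away from $R$. The argument is the local modification of Aizenman and Grimmett \cite{AG}, carried out along short cycles.

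\begin{lema}\label{lem:spread}
Let $\Gamma$ be $2$-connected and $a\in(0,1/2)$. There is $\lambda=\lambda(\Gamma,a)\in(0,1)$ with the following property. If $a\le p<p+\varepsilon\le1-a$, $R\ne\emptyset$ and $\delta_e=\frac\varepsilon2\lambda^{\dist(e,R)}$, then
\[
\theta_x(p+\delta)\le\theta^R_x(p,p+\varepsilon)\qquad\text{for all }x\in V.
\]
\end{lema}

\begin{proof}
Add a ghost vertex $\mathfrak g$, joined to each vertex by an edge that is open with probability $h\in(0,1/2]$. Let
\[
M(\bp)=\PP_\bp(x\lr\mathfrak g)=1-\EE_\bp(1-h)^{|C_x|}.
\]
Truncating $|C_x|$ shows that $M$ is a uniform limit of polynomials, so it is continuous in the product topology. It is affine in each $p_e$, with slope $I_e$ equal to the probability that $e$ is pivotal for $\{x\lr\mathfrak g\}$.

Since $\Gamma$ is $2$-connected, any two adjacent edges $e,f$ lie on a common cycle $\mathcal K$ of $\Gamma$. By quasi-transitivity we may take its length at most $L=L(\Gamma)$. We claim that, for $\bp\in[a,1-a]^\cE$,
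\begin{equation}\label{eq:harnack}
I_e\le\kappa I_f,\qquad\kappa=(2/a)^{L(\Delta+1)} .
\end{equation}
Suppose that $e$ is pivotal in $\omega$. After opening $e$, choose a self-avoiding open path $\gamma$ from $x$ to $\mathfrak g$. It uses $e$, so its first vertex $u$ on $\mathcal K$ and its last vertex $v$ on $\mathcal K$ are distinct. Define $\omega'$ by closing every edge with an endpoint on $\mathcal K$, ghost edges included, except for the following, which are open:
\begin{itemize}
\item the edge by which $\gamma$ arrives at $u$, if $u\ne x$;
\item the edge by which $\gamma$ leaves $v$;
\item the edges of the arc of $\mathcal K$ from $u$ to $v$ that contains $f$.
\end{itemize}
Then $x\lr\mathfrak g$ in $\omega'$. Any self-avoiding $\omega'$-open path from $x$ to $\mathfrak g$ meets $\mathcal K$, because $e$ was pivotal in $\omega$. It must therefore traverse the open arc, so $f$ is pivotal in $\omega'$. The map $\omega\mapsto\omega'$ changes only a fixed set of at most $L(\Delta+1)$ edges. It opens no ghost edge, and closing a ghost edge does not decrease the weight of a configuration. This proves \eqref{eq:harnack}.

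Set $\lambda=1/(4\Delta\kappa)$. Start from the parameters $p+\delta$ and treat the edges $e\notin R$ one at a time. Choose $f\in R$ at distance $k=\dist(e,R)$ from $e$. Lower $p_e$ by $\delta_e$ while raising $p_f$ by $\kappa^k\delta_e$, along a line segment. At most $(2\Delta)^k$ edges are at distance $k$ from a given $f\in R$, so $p_f$ never exceeds
\[
p+\frac\varepsilon2+\frac\varepsilon2\sum_{k\ge1}(2\Delta\kappa\lambda)^k=p+\varepsilon .
\]
Thus all parameters stay in $[a,1-a]$. Iterating \eqref{eq:harnack} gives $I_e\le\kappa^kI_f$, so no step decreases $M$. The limiting parameters equal $p$ off $R$ and are at most $p+\varepsilon$ on $R$. By continuity and monotonicity, $M(p+\delta)\le M(p+\varepsilon\I_R)$. Now let $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:mean}]
We may assume that $q<1$. Let $\varepsilon=q-p_c$ and $a=\min\{p_c/2,1-q\}$, and take $\delta$ as in Lemma \ref{lem:spread}. By invariance, $\delta$ is controlled by the maximum $W$ of $1/\delta_e$ over representatives of the finitely many orbits of edges. Since
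\[
\log(1/\delta_e)=\log(2/\varepsilon)+\dist(e,R)\log(1/\lambda),
\]
we have $E\log W<\infty$. Theorem \ref{teo:field} and Lemma \ref{lem:spread} give $\theta_x^R(p_c,q)\ge\theta_x(p_c+\delta)>0$ almost surely.
\end{proof}

\section{Exponential growth: Proof of Theorem \ref{teo:exp}}

Without a moment condition, Proposition \ref{prop:entropy} still shows that a typical vertex has a cluster of size $N$ with probability at least a small negative power of $N$. If all clusters are finite, nearby large clusters tend to coincide, so connection probabilities decay at an arbitrarily small exponential rate. We then show that exponential growth turns such slow decay into percolation.

For a random field $\bp$ we write $\bP$ and $\bE$ for the annealed law and expectation. Let $T_{xy}^N$ be the event that $C_x$ and $C_y$ are distinct and both have at least $N$ vertices. The next lemma is a form of Hutchcroft's two-ghost inequality \cite{H20,H23}, which builds on \cite{AKN}. We include the proof in the generality we need.

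\begin{lema}\label{lem:twoarm}
Let $\cA$ be unimodular and let $\bp$ be an $\cA$-invariant random element of $[a,1-a]^\cE$, where $a\in(0,1/2)$. Suppose that all clusters are finite $\bP$-almost surely. Then, for some $C_1=C_1(\Gamma,\cA,a)$,
\[
\bP(T^N_{xy})\le C_1(2/a)^{d(x,y)}N^{-1/2}\qquad\text{for all }x,y\in V\text{ and }N\ge1.
\]
\end{lema}

\begin{proof}
Colour each vertex green independently with probability $1/N$, and call a cluster green if it has a green vertex. Let $n_e\in\{0,1,2\}$ be the number of green clusters containing an endpoint of $e$. The event $\{n_e\ge1\}$ does not depend on the state $\omega_e$ of $e$, while $n_e=2$ forces $\omega_e=0$. Hence
\[
\bE[(p_e-\omega_e)n_e]=\bE[p_e\I\{n_e=2\}]\ge a\,\bP(n_e=2).
\]
For each edge $e$ and each green cluster $\mathcal C$ touching it, let each endpoint of $e$ send mass $(p_e-\omega_e)/(2|\mathcal C|)$ to each vertex of $\mathcal C$. A vertex sends total absolute mass at most $\Delta$, so \eqref{eq:mtp} applies to this signed transport. Let $Z_y$ be the sum of $p_e-\omega_e$ over the edges touching $C_y$. Then $y$ receives $Z_y/|C_y|$ if its cluster is green, and nothing otherwise. Given $\bp$ and $\omega$, the cluster is green with probability at most $\min\{1,|C_y|/N\}$. It follows that
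\[
\bP(n_e=2)\le C\max_y\bE\left[\frac{|Z_y|}{\max\{|C_y|,N\}}\right].
\]
Given $\bp$, reveal the edges touching $C_y$ one at a time. This exhibits $Z_y$ as the final value of a martingale with increments bounded by $1$, which stops after at most $\Delta|C_y|$ steps. By Doob's inequality, its maximal absolute value up to time $t$ has mean at most $2\sqrt t$. Splitting according to $|C_y|\le N$ or $2^jN<|C_y|\le2^{j+1}N$, the last expectation is at most
\[
\frac{2\sqrt{\Delta N}}{N}+\sum_{j\ge0}\frac{2\sqrt{\Delta2^{j+1}N}}{2^jN}\le C'N^{-1/2}.
\]
Two distinct clusters of size at least $N$ are both green with probability at least $1/4$. So $\bP(T^N_{uv})\le C_1N^{-1/2}$ for neighbours $u,v$.

For general $x,y$, let $n=d(x,y)$ and open the edges of a fixed geodesic from $x$ to $y$ one by one. On $T^N_{xy}$, just before the opening of some edge $uv$ first connects $x$ to $y$, the configuration lies in $T^N_{uv}$. For each of the $n$ choices of $uv$, opening the preceding edges costs a factor at most $a^{-n}$. Since $n\le2^n$, the lemma follows.
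\end{proof}

Fix a vertex $o$ and $g>0$ such that $|B(o,r)|\ge\exp(2gr)$ for all large $r$. The following criterion adapts to random environments the use of geodesic trees and flows due to Lyons \cite{L90,L95}.

\begin{prop}\label{prop:criterion}
Let $\bp$ be an $\cA$-invariant random element of $[a,1]^\cE$, where $a>0$. Suppose that, for some $n\ge1$,
\begin{equation}\label{eq:criterion}
E\bigl[-\log\PP_\bp(x\lr y)\bigr]<gn-\log2\qquad\text{whenever }d(x,y)=n .
\end{equation}
Then $\theta(\bp)>0$ with positive probability.
\end{prop}

\begin{proof}
For $d(x,y)=n$ and $\ell\ge n$, let $A_{xy}$ be the event that $x$ is connected to $y$ inside $B(x,\ell)$, and let $t_{xy}=\PP_\bp(A_{xy})\in[a^n,1]$. There are finitely many orbits of such pairs. By dominated convergence we can fix $\ell$ and $\beta>0$ such that, for all of them,
\begin{equation}\label{eq:local}
E[-\log(t_{xy}/2)]\le gn-\beta .
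\end{equation}

Since $|S(o,kn+j)|\le\Delta^n|S(o,kn)|$ for $0\le j\le n$, there are infinitely many $k$ with $|S(o,kn)|\ge\exp(gkn)$. Fix such a $k$. For $i<k$, assign to each vertex of $S(o,(i+1)n)$ a parent in $S(o,in)$ at distance $n$ from it. The vertices of $S(o,kn)$ and their ancestors form a deterministic tree of height $k$, in which each vertex has at most $\Delta^n$ children. Put $f=1$ on the leaves, and define recursively
\[
f(v)=\sum_{w\text{ child of }v}\frac{t_{vw}}2\min\{1,f(w)\}.
\]
Note that $(a^n/2)^k\le f\le\Delta^n$.

\medskip\noindent\emph{Step 1: $f$ often exceeds $1$.}
Let $x_0=o,x_1,\dots,x_k$ be the path to a uniform leaf, chosen independently of $\bp$. Let $\pi(w)$ be the conditional probability that this path visits $w$, given that it visits the parent of $w$. Write $\log=\log^+-\log^-$. By Jensen's inequality,
\[
\log f(v)\ge\sum_{w\text{ child of }v}\pi(w)\Bigl[\log\frac{t_{vw}}2+\log\frac1{\pi(w)}-\log^-f(w)\Bigr].
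\]
Take $v=x_i$, average over the path and the environment, and sum over $0\le i<k$. The terms $\log(1/\pi)$ add up to $\log|S(o,kn)|\ge gkn$. The terms $\log^-f$ cancel between the two sides, except for $\log^-f(x_0)\ge0$ and $\log^-f(x_k)=0$. By \eqref{eq:local}, the mean of $\sum_{i<k}\log^+f(x_i)$ is therefore at least $\beta k$.

Since $\log^+f\le n\log\Delta$, the expected number of $i<k$ with $f(x_i)>1$ is at least $2ck$, where $c=\beta/(2n\log\Delta)$. The indices $i>(1-c)k$ contribute at most $ck$. As the path is independent of $\bp$, there is a deterministic vertex $v$, with $m\ge ck$ generations below it, such that
\begin{equation}\label{eq:goodv}
\nu(f(v)>1)\ge c .
\end{equation}

\medskip\noindent\emph{Step 2: if $f(v)>1$, then $v$ is connected to a leaf with probability bounded below.}
Fix an environment with $f(v)>1$. Let $\mu$ be the law of the descending path $\gamma=(\gamma_0=v,\dots,\gamma_m)$ that steps from $u$ to its child $w$ with probability $t_{uw}\min\{1,f(w)\}/(2f(u))$. For a vertex $u$ lying $j$ generations below $v$, let $t(u)$ be the product of the weights $t_{xy}$ along the tree path from $v$ to $u$. Multiplying the transition probabilities gives
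\begin{equation}\label{eq:flow}
\mu(\gamma_j=u)\le2^{-j}t(u).
\end{equation}
Set
\[
A_\gamma=\bigcap_{i<m}A_{\gamma_i\gamma_{i+1}},\qquad Z=\sum_\gamma\mu(\gamma)\frac{\I_{A_\gamma}}{\PP_\bp(A_\gamma)},
\]
so that $\EE_\bp Z=1$. Given two paths $\gamma,\gamma'$, let $j<m$ be the largest index such that $B(\gamma_j,\ell)$ meets $B(\gamma'_{j'},\ell)$ for some $j'<m$. The event $A'=\bigcap_{j<i<m}A_{\gamma_i\gamma_{i+1}}$ is independent of $A_{\gamma'}$. By the Harris inequality, $\PP_\bp(A_\gamma)\ge a^nt(\gamma_j)\PP_\bp(A')$. Hence
\[
\frac{\PP_\bp(A_\gamma\cap A_{\gamma'})}{\PP_\bp(A_\gamma)\PP_\bp(A_{\gamma'})}\le\frac{a^{-n}}{t(\gamma_j)} .
\]
We have $d(\gamma_j,\gamma'_{j'})\le2\ell$. Comparing distances to $o$ gives $n|j-j'|\le2\ell$, and so $d(\gamma_j,\gamma'_j)\le4\ell$. Summing over the possible values of $j$, $u=\gamma_j$ and $u'=\gamma'_j$, and using \eqref{eq:flow},
\[
\EE_\bp Z^2\le a^{-n}\sum_{j<m}\sum_{u'}\mu(\gamma_j=u')\sum_{u:\,d(u,u')\le4\ell}\frac{\mu(\gamma_j=u)}{t(u)}\le2a^{-n}\max_x|B(x,4\ell)|.
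\]
Here $u$ and $u'$ range over the $j$-th generation below $v$. Call the right-hand side $1/c'$. By the Cauchy--Schwarz inequality $\PP_\bp(Z>0)\ge c'$, and $Z>0$ implies $|C_v|\ge m\ge ck$.

\medskip
Together with \eqref{eq:goodv}, this gives $\max_x\bP(|C_x|\ge ck)\ge cc'$ for infinitely many $k$, where $c$ and $c'$ do not depend on $k$. There are finitely many orbits, so $\bP(|C_x|=\infty)\ge cc'$ for some $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:exp}]
We may assume that $q<1$. Suppose that the invariant event $\{p_c(R,q)\ge p_c\}$ has positive probability. Conditioning on it gives another invariant region, so we may assume that
\begin{equation}\label{eq:contra}
\theta^R(p,q)=0\quad\text{almost surely, for every }p\in(0,p_c).
\end{equation}
Let $\varepsilon=q-p_c$ and $a=\min\{p_c/2,1-q\}$, and take $\lambda$ from Lemma \ref{lem:spread}. Let $\eta\in(0,1)$, to be fixed below. Since $R$ is non-empty, there is $s$ such that $\nu(\dist(e,R)>s)\le\eta$ for all $e$. Put
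\[
\delta_*=\tfrac\varepsilon2\lambda^s,\qquad\delta_e=\delta_*\I\{\dist(e,R)\le s\}.
\]
This field is controlled by the variable $W$ that equals $\infty$ with probability $\eta$ and $1/\delta_*$ otherwise.

For $n\ge1$, let $N=\lceil(16/a)^{2n}\rceil$ and $\bp=p_N+\delta$. We have $a\le p_N<p_c$ and $p_N+\varepsilon\le q\le1-a$. By Lemma \ref{lem:spread} and \eqref{eq:contra},
\begin{equation}\label{eq:nop}
\theta(\bp)=0\quad\text{almost surely}.
\end{equation}
Let $d(x,y)=n$ and
\[
X=-\log\PP_\bp(|C_x|\ge N)-\log\PP_\bp(|C_y|\ge N).
\]
Proposition \ref{prop:entropy} and Lemma \ref{lem:twoarm} give
\[
EX\le2C_0\bigl(\log(1+1/\delta_*)+\eta\log(1+N)\bigr),\qquad E\,\PP_\bp(T^N_{xy})\le C_18^{-n}.
\]
By the Harris inequality, $\PP_\bp(x\lr y)\ge\exp(-X)-\PP_\bp(T^N_{xy})$. This is at least $\frac12\exp(-X)$ when $X\le n\log2$ and $\PP_\bp(T^N_{xy})\le4^{-n}$. By Markov's inequality, the remaining environments have probability at most $EX/(n\log2)+C_12^{-n}$, and in these we use $\PP_\bp(x\lr y)\ge a^n$. Therefore
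\begin{align*}
E\bigl[-\log\PP_\bp(x\lr y)\bigr]&\le\log2+EX+\log(1/a)\Bigl(\frac{EX}{\log2}+C_1n2^{-n}\Bigr)\\
&\le C_2\bigl(\log(1+1/\delta_*)+\eta n\bigr),
\end{align*}
where $C_2$ depends only on $\Gamma$, $\cA$ and $a$.

Choose $\eta$ so that $C_2\eta\le g/2$. This fixes $s$ and $\delta_*$. Then \eqref{eq:criterion} holds for large $n$, and Proposition \ref{prop:criterion} contradicts \eqref{eq:nop}.
\end{proof}

\section{Polynomial growth: Proof of Theorem \ref{teo:poly}}

We surround every vertex by unreinforced shells that are much wider than the logarithm of their volume. Wide unreinforced gaps are also the obstruction found in the planar model of \cite{BSSS}.

\begin{proof}[Proof of Theorem \ref{teo:poly}]
By the theorems of Gromov and Trofimov (see \cite[Theorem 5.11]{W}), there is an integer $D\ge1$ such that $cr^D\le|B(x,r)|\le Cr^D$ for all $x$ and all $r\ge1$. Let $r_k=2^{k^2}$. Independently for each vertex $x$ and each $k\ge1$, declare $x$ a \emph{centre of order $k$} with probability $r_k^{-D}$, and give it a uniform integer radius $r\in[r_k,2r_k)$. Its \emph{rim} is $S(x,r)$ and its \emph{moat} is $B(x,r+k^3)\setminus B(x,r)$. We regard $V$ as a rim of order $0$.

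Mark a vertex if, for some $k\ge0$, it lies on a rim of order $k$ and in no moat of order larger than $k$. Let $R$ be the set of edges with a marked endpoint. Its law is invariant under all automorphisms.

Fix a vertex $o$. For $k,t\ge1$,
\begin{equation}\label{eq:rim}
\nu\bigl(\text{a rim of order $k$ meets }B(o,t)\bigr)\le C't/r_k .
\end{equation}
Indeed, we may assume that $t\le r_k$. The expected number of centres of order $k$ in $B(o,3r_k)$ is bounded, and for each of them at most $2t+1$ radii are suitable.

Let $K$ be the largest $k\ge0$ such that a rim of order $k$ meets $B(o,k^4)$. By \eqref{eq:rim}, $K$ is finite and has moments of all orders. Start at $o$, which lies on the rim of order $0$. If the current vertex lies on a rim and is not marked, it lies in a moat of some larger order $k$. Move to the rim of that moat, which takes at most $k^3$ steps. The orders increase strictly, so a rim of order $k$ is reached within distance $k^4$ of $o$. The procedure therefore stops at a marked vertex of $B(o,K^4)$. Hence $\dist(e,R)$ has moments of all orders.

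Consider the event that $B(o,7r_k)$ contains exactly one centre of order $k$, and that this centre lies in $B(o,r_k)$. These events are independent and their probabilities are bounded below, so infinitely many of them occur. By \eqref{eq:rim} and the Borel--Cantelli lemma, for all large $k$ no rim of order larger than $k$ meets $B(o,4r_k)$.

Take $k$ with both properties, and let $x$ be the centre and $r$ its radius. Then $o\in B(x,r)$. The moat of $x$ lies in $B(o,4r_k)$ and meets no rim of order at least $k$, so it has no marked vertex. An infinite open path from $o$ visits a vertex $y$ with $d(x,y)=r+\lceil k^3/2\rceil$. The ball $B(y,\lfloor k^3/3\rfloor)$ lies in the moat, so none of its edges is in $R$. By \eqref{eq:sharp}, for $p<p_c$,
\[
\theta^R_o(p,1)\le C(4r_k)^D\exp\bigl(-c(p)\lfloor k^3/3\rfloor\bigr).
\]
This holds for infinitely many $k$, so $\theta^R_o(p,1)=0$. The last assertion of the theorem follows from Theorem \ref{teo:mean}.
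\end{proof}

\section{Open Questions}

Three natural problems are not settled by these arguments.

\begin{enumerate}
\item Can the moment condition in Theorem \ref{teo:mean} be removed on $\ZZ^d$? We expect that the union of critical percolation with any independent, non-empty, stationary set of edges percolates. The example after Theorem \ref{teo:field} is not stationary, and it suggests that a proof must use more than the marginals of the environment.

\item Theorems \ref{teo:exp} and \ref{teo:poly} leave out graphs of intermediate growth. On which of them does every invariant region lower the critical point?

\item Does Theorem \ref{teo:exp} hold when $\cA$ is not unimodular? Unimodularity is used only in Lemma \ref{lem:twoarm}.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.

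\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.

\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

\bibitem{AV} T. Antunovi\'c and I. Veseli\'c. Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs. \emph{J. Stat. Phys.} 130, 2008.

\bibitem{BBR} P. Balister, B. Bollob\'as and O. Riordan. Essential enhancements revisited. arXiv:1402.0834.

\bibitem{BR} A. Blanc-Renaudie. Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$. arXiv:2610.10502.

\bibitem{BSSS} E. Borel, M. S\'a, R. Sanchis and R. W. C. Silva. Near-critical percolation with sparse reinforcements. arXiv:2608.17073.

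\bibitem{CSS} M. B. Castro, R. Sanchis and R. W. C. Silva. Critical percolation on slabs with random columnar disorder. Preprint, 2024.

\bibitem{DM} V. Dewan and S. Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185, 2023.

\bibitem{DHKS} H. Duminil-Copin, M. R. Hil\'ario, G. Kozma and V. Sidoravicius. Brochette percolation. \emph{Israel J. Math.} 225, 2018.

\bibitem{Go} J.-B. Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture. arXiv:2610.30063.

\bibitem{H20} T. Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.} 48, 2020.

\bibitem{H22} T. Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} 189, 2022.

\bibitem{H23} T. Hutchcroft. Continuity of the Ising phase transition on nonamenable groups. \emph{Comm. Math. Phys.} 404, 2023.

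\bibitem{KN} G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. Preprint, 2024.

\bibitem{LV} L. Leproult and M. E. Vares. Critical oriented percolation enhanced along random supercritical horizontal lines. arXiv:2610.18312.

\bibitem{L90} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18, 1990.

\bibitem{L95} R. Lyons. Random walks and the growth of groups. \emph{C. R. Acad. Sci. Paris S\'er. I} 320, 1995.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MSS} N. Madras, R. Schinazi and R. H. Schonmann. On the critical behavior of the contact process in deterministic inhomogeneous environments. \emph{Ann. Probab.} 22, 1994.

\bibitem{NSU} A. Nascimento, R. Sanchis and D. Ungaretti. Percolation with random one-dimensional reinforcements. arXiv:2406.08614.

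\bibitem{OAI} OpenAI. No percolation at criticality on quasi-transitive graphs. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{SV} R. Szab\'o and D. Valesin. Inhomogeneous percolation on ladder graphs. \emph{J. Theoret. Probab.} 33, 2020.

\bibitem{Va} H. Vanneuville. Exponential decay of the volume for Bernoulli percolation via stochastic comparison. arXiv:2304.12110.

\bibitem{W} W. Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\bibitem{Zhang} Y. Zhang. A note on inhomogeneous percolation. \emph{Ann. Probab.} 22, 1994.

\end{thebibliography}

\end{document}
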